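\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
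\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\extw}{\widetilde{W}}
\newcommand{\eT}{\widetilde{T}}
\newcommand{\eR}{\widetilde{R}}
\newcommand{\bsl}{\backslash}
\newcommand{\ldl}{{}_{\sL}D_{\sL}}
\newcommand{\ldlo}{{}_{\sL}D_{\sL}^{\circ}}
\newcommand{\uv}{{\underline{v}}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\rasim}{\xrightarrow{\sim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Rhom}{Rhom}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of endoscopy for affine Hecke categories}
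\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Y.~W.~Li removes the monodromy from the neutral block of a mixed affine Hecke category by passing to an endoscopic group. We give a short proof of the full theorem. The Soergel functor and its monoidal structure are read off, by a degree argument, from the stalks of Bott--Samelson sheaves at the identity. No maximal IC sheaf, Whittaker model or diagrammatic presentation is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hecke category}
Fix a split connected reductive group $G$ over $\fq$, with a split maximal torus $T$ and a Borel subgroup containing it. Write $G_K$ for the loop group and $I$ for the Iwahori subgroup. Convolution makes the mixed $\ell$-adic complexes on $I\bsl G_K/I$ into a monoidal category, the affine Hecke category. If both equivariance conditions are twisted by a rank one character sheaf $\sL$ on $T$, one obtains the affine monodromic Hecke category $\ldl$. The block containing the unit object is called neutral and is written $\ldlo$.

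The coroots along which $\sL$ is trivial are the coroots of a second reductive group $H$ with maximal torus $T$, the endoscopic group. It need not embed in $G$, so there is no evident functor between the Hecke categories of the two groups.

\subsection{Results}
Let $D_H^\circ$ be the category of mixed complexes on the neutral component of $I_H\bsl H_K/I_H$. We give a new proof of the following theorem.

\begin{thm}[Li \cite{Li}]\label{introthm}
The triangulated categories $D_H^\circ$ and $\ldlo$ are canonically monoidally equivalent. For every $w$ in the affine Weyl group of $H$, the equivalence matches the standard, IC and costandard sheaves indexed by $w$.
\end{thm}

The precise form is Theorem \ref{mainthm}. It covers all of \cite[Theorems 11.1 and 11.2]{Li}: the Frobenius structures on these sheaves, the comparison of graded Hom spaces as modules over equivariant cohomology and Frobenius, and the version for central extensions.

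\subsection{Earlier proofs}
Lusztig and Yun \cite{LY} proved the analogous theorem with $G$ in place of $G_K$, by comparing both sides with Soergel bimodules. For $H$ the comparison functor is equivariant cohomology. For $(G,\sL)$ it is corepresented by the IC sheaf of largest support in the block, and it is monoidal because that sheaf is a coalgebra. The loop group carries no such sheaf. Li finds a substitute on a moduli stack of $G$-bundles on $\p^1$ and averages it to a pro-object of the Hecke category. He then computes its stalks by hyperbolic localization, characterizes it by a gluing property, and constructs the coalgebra structure.

Dhillon, Li, Yun and Zhu \cite{DLYZ} treat all blocks and metaplectic twists over an algebraically closed field, using an affine Whittaker model and cofree tilting sheaves. Sandvik proves a version for parity sheaves with modular coefficients \cite{Sa1}, and gives a presentation by generators and relations that he matches with sheaves for finite-dimensional groups \cite{Sa2}. These works go beyond Theorem \ref{introthm} in directions that we do not pursue.

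\subsection{Method of proof}
We construct the Soergel functor without corepresenting it. A word $\uw=(s_1,\dots,s_n)$ in the affine simple reflections of $H$ gives a Bott--Samelson sheaf $B_\uw\in\ldlo$. The ring $A_\uw=R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_n}}R$ acts on it, where $R=H^\bullet_T(\pt)$. The equivariant stalk of $B_\uw$ at the identity vanishes in negative degrees, and in degree zero it is spanned by a canonical vector $\one_\uw$. Hence $a\mapsto a\cdot\one_\uw$ maps $A_\uw$ to the stalk.

The main point, Theorem \ref{functor}, is that every morphism $B_\uv\to B_\uw$ lifts along these maps to a unique bimodule map $A_\uv\to A_\uw$ in a way that is compatible with convolution. Indeed, by duality one mainly has to treat morphisms to the unit. Such a morphism is an $R$-multiple of the obvious restriction map plus an $R$-linear combination of morphisms of negative degree. The latter kill the canonical vectors, and they still do so after convolution with any Bott--Samelson sheaves. The resulting functor is monoidal by construction. A dimension count shows that it has the same image for $(G,\sL)$ as for $H$. Finally, Frobenius acts by a scalar on the morphisms of each degree, so the Bott--Samelson sheaves determine the whole mixed category.

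The inputs are listed in Section \ref{secthecke}: the Bruhat decomposition, two facts about groups of semisimple rank one, and general category theory. We do not use the theorem of Lusztig and Yun, the decomposition theorem, or the structure theory of Soergel bimodules, and we check no relation in rank two or three.

Several ingredients are borrowed. Conjugation by clean sheaves (Proposition \ref{rankone}) comes from \cite{LY} and \cite[Section 7.2]{Li}. Proposition \ref{filtration} is a form of the combinatorics of subexpressions and light leaves \cite{De,Lib}. Testing maps of bimodules on $1\otimes\cdots\otimes1$ is a familiar device in \cite{EW}. The description of the image in Section \ref{sectimage} is in the spirit of Abe \cite{Ab}, and for $H$ it is the classical argument with global cohomology \cite{So,Gi}; see also \cite{Ha,Sh}. Proposition \ref{envelope} is a variant of the weight arguments in \cite[Appendix B]{BY}, \cite{HL} and \cite{Im}. What appears to be new is the construction of the functor in Section \ref{sectsoergel}.

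\section{Notations and conventions}

\subsection{Frobenius}
The coefficient field is $\Lambda=\overline{\mathbb{Q}}_\ell$, and $\pt=\Spec\fq$. We write $\Fr$ for the geometric Frobenius, fix $q^{1/2}\in\Lambda$, and put $\tw{n}=[n](n/2)$. An \emph{$\Fr$-module} is a mixed sheaf on $\pt$. We write $\sF\approx\sG$ if $\sF\cong V\otimes\sG$ for an $\Fr$-module $V$ of rank one and weight zero.

For mixed complexes $\sF$ and $\sG$, the complex of morphisms over $\overline{\mathbb{F}}_q$ is $\RHom(\sF,\sG)$, and its cohomology is $\Hom^\bullet(\sF,\sG)=\bigoplus_i\Hom^i(\sF,\sG)$. The complex of morphisms over $\fq$ is $\Rhom(\sF,\sG)$, and its cohomology in degree zero is $\hom(\sF,\sG)$. By \cite[5.1.2]{BBD} there is a distinguished triangle
\begin{equation}\label{frob}
\Rhom(\sF,\sG)\to\RHom(\sF,\sG)\xrightarrow{\Fr-1}\RHom(\sF,\sG).
\end{equation}
Cohomology rings are always taken over $\overline{\mathbb{F}}_q$.

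\subsection{Group theory}
Let $\extw=W\ltimes\X_*(T)$ be the extended affine Weyl group of $G$, with length function $l$. It acts on character sheaves through $W$. The roots of $H$ are the roots $\alpha$ of $G$ for which $(\alpha^\vee)^*\sL$ is trivial, with the induced notion of positivity. Thus every affine root hyperplane of $H$ is one of $G$, and the fundamental alcoves satisfy $\mathfrak{a}\subset\mathfrak{a}_H$.

Let $\sW\subset\extw$ be the affine Weyl group of $H$, denoted $\extw_\sL^\circ$ in \cite{Li}. Its simple reflections are the reflections in the walls of $\mathfrak{a}_H$, and its length function is $l_\sL$. We use the letter $s$ for simple reflections of $\sW$, and $\sigma,\tau$ for those of $\extw$. For $x\in\sW$, the notation $x<xs$ means $l_\sL(x)<l_\sL(xs)$.

\subsection{Central extension}\label{central}
Fix a central extension $\widetilde{G_K}$ of $G_K$ by $\gm$, of the kind considered in \cite[Section 9.1]{Li}. We use only the following properties. The preimage $\eT$ of $T$ has cocharacter lattice $\X_*(T)\oplus\Z\kappa$, where $\kappa$ is fixed by $\extw$. The group $W$ acts on $\X_*(T)$ as usual, and a translation $\lambda$ acts by $\nu\mapsto\nu+(\lambda,\nu)_G\,\kappa$. Here $(\ ,\ )_G$ is a $W$-invariant symmetric form that is definite on the coroot lattice of each simple factor. The determinant extension attached to the adjoint representation is an example. Fix such an extension for $H$ as well, with torus $\eT_H$ and form $(\ ,\ )_H$.

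\begin{lem}\label{forms}
The group $\sW$ acts faithfully on $\X_*(\eT)$. There is a canonical $\sW$-equivariant isomorphism $\X_*(\eT)_\Lambda\cong\X_*(\eT_H)_\Lambda$ that fixes $\kappa$.
\end{lem}

\begin{proof}
Write $\X_*(T)_\Lambda=\mathfrak{z}\oplus\bigoplus_i\mathfrak{t}_i$ according to the center and the simple factors of $H$. Both forms are invariant under the Weyl group of $H$. So the sum is orthogonal for both, and $(\ ,\ )_G=c_i(\ ,\ )_H$ on $\mathfrak{t}_i$, where $c_i\ne0$ by definiteness. The map that is $c_i$ on $\mathfrak{t}_i$ and the identity on $\mathfrak{z}\oplus\Lambda\kappa$ is then equivariant. An element of $\sW$ that acts trivially is a translation $\lambda\in\bigoplus_i\mathfrak{t}_i$ with $(\lambda,-)_G=0$, so $\lambda=0$.
\end{proof}

We treat two cases at once. In the \emph{plain case}, $(\bG,\bI,\bT)$ means $(G_K,I,T)$. In the \emph{extended case} it means the preimages of these groups in $\widetilde{G_K}$. Put $R=H^\bullet_\bT(\pt)$ and $\eR=H^\bullet_{\eT}(\pt)\supset R$. These are polynomial rings on the characters, placed in degree two, and $\Fr$ acts on their degree $i$ parts by $q^{i/2}$. Let $S\subset\eR\otimes\eR$ be the subring generated by $R\otimes R$ and the elements
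\[z_\mu=\mu\otimes1-1\otimes\mu,\qquad\mu\in\X^*(\eT).\]
In the plain case $S$ is the equivariant cohomology of a point for the torus $(\eT\times\eT)/\gm$. In the extended case $S=\eR\otimes\eR$. Note that $\mu-x\mu\in R$ for all $x\in\extw$. As in \cite[Section 10]{Li}, we identify the rings $R$, $\eR$, $S$ for $H$ with those for $G$ by Lemma \ref{forms}.

\section{Affine monodromic Hecke categories}\label{secthecke}

This section recalls the categories and states the standard facts on which the proof rests.

\subsection{Strata and convolution}
Let $\bI_u$ be the pro-unipotent radical of $\bI$. The category ${}_{\sL'}D_\sL$ consists of the mixed complexes on $\bI_u\bsl\bG/\bI_u$ that are supported on finitely many Bruhat strata and are $(\bT\times\bT,\sL'\boxtimes\sL^{-1})$-equivariant; see \cite[Section 2]{LY} and \cite[Sections 3 and 4]{Li}. Convolution is written $\star$ and its unit is $\delta$. The perverse $t$-structure is normalized so that $\delta$ is perverse.

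\begin{enumerate}[(H1)]
\item The stratum of $x\in\extw$ supports nonzero objects only if $\sL'=x\sL$. In that case they form a category equivalent to $D^b_m(\pt/\bT)$. Let $C(x)$ be a perverse local system of rank one and weight zero on the stratum; it is unique up to $\approx$. Its $!$- and $*$-extensions $\Delta(x)$ and $\nabla(x)$ are perverse, and $\IC(x)$ is the image of $\Delta(x)\to\nabla(x)$. We omit $\sL$ from this notation when the context determines it.

\item The ring $S$ acts functorially on all objects by Chern classes. We have $\End^\bullet(\delta)=R$, and the two copies of $R$ in $S$ act on $\sF=\delta\star\sF\star\delta$ through the two factors $\delta$. The left action gives $\End^\bullet(C(x))=R$. On $C(x)$ and its extensions, $a\otimes b\in R\otimes R$ acts as $a\,x(b)$, and $z_\mu$ acts as $\mu-x\mu$. The line bundle with Chern class $z_\mu$ is multiplicative, since it comes from the central extension. So $z_\mu$ acts on $\sF\star\sG$ as $z_\mu\star\id+\id\star z_\mu$.

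\item If $l(xy)=l(x)+l(y)$, multiplication $\bI x\bI\times^{\bI}\bI y\bI\to\bI xy\bI$ is an isomorphism. Hence $\Delta(x)\star\Delta(y)\approx\Delta(xy)$ and $\nabla(x)\star\nabla(y)\approx\nabla(xy)$.
\end{enumerate}

The \emph{neutral block} $\ldlo$ is the full subcategory of $\ldl$ of complexes whose $*$-restrictions vanish on the strata outside $\sW$. Equivalently, it is the triangulated subcategory generated by the $V\otimes\Delta(w)$, for $\Fr$-modules $V$ and $w\in\sW$. For $H$ with the trivial character sheaf, the neutral block is $D_H^\circ$ (or its extended version, for which we use the same symbol). Everything proved below for $(G,\sL)$ applies to this pair too, with the same $\sW$, $R$ and $S$.

\subsection{Semisimple rank one}
Let $\tau$ be a simple reflection of $\extw$, with coroot $\alpha_\tau^\vee$ and parahoric subgroup $\bP_\tau$. The complexes supported on $\bP_\tau$ form the monodromic Hecke categories of its reductive quotient, which has semisimple rank one. For such a group the following holds \cite[Section 3]{LY}.

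\begin{enumerate}[(H1),start=4]
\item If $(\alpha_\tau^\vee)^*\sL$ is nontrivial, then $\Delta(\tau)\cong\nabla(\tau)$ and $\nabla(\tau)\star\nabla(\tau)\approx\delta$. We call such a sheaf $\nabla(\tau)$ \emph{clean}.

\item If $(\alpha_\tau^\vee)^*\sL$ is trivial, then $\sL$ extends to a rank one character sheaf on $\bP_\tau$. Tensoring with it is a monoidal equivalence from $D^b_m(\bI\bsl\bP_\tau/\bI)$ onto the part of $\ldl$ supported on $\bP_\tau$.
\end{enumerate}

\subsection{Enhancement}
The last two facts are needed only in Section \ref{sectmain}.

\begin{enumerate}[(H1),start=6]
\item The category $\ldl$ underlies a monoidal $\Lambda$-linear stable $\infty$-category that is an algebra over $D^b_m(\pt)$. This is the enhanced six-functor formalism \cite{LZ} applied to a Hecke stack, as in \cite{HL,DLYZ}. Monodromy causes no difficulty, since $\ldl$ is a direct summand of $D^b_m(\bI'\bsl\bG/\bI')$ for the covering $\bI'\to\bI$ induced by the Lang isogeny of $\bT$.

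\item Every small dg category $\sA$ over $\Lambda$ has a \emph{stable envelope}, its pretriangulated hull \cite{BK}. For stable $\sC$, restriction to $\sA$ identifies exact linear functors from the envelope to $\sC$, and their natural transformations, with those on $\sA$. The construction respects monoidal and module structures. If $\sA\to\sC$ is a quasi-isomorphism on morphism complexes and its image generates $\sC$ under shifts and cones, then $\sC$ is the envelope. See \cite[Section 8]{Hi} and \cite[Lemma 4.4]{Im} for the monoidal version.
\end{enumerate}

\section{Basic properties of the neutral block}

In this section we define the Bott--Samelson sheaves and compute their morphisms to costandard sheaves.

\subsection{Simple reflections}
Put $A_s=R\otimes_{R^s}R$, graded so that $1\otimes1$ has degree zero.

\begin{prop}\label{rankone}
For each simple reflection $s$ of $\sW$ there is an object $B_s\in\ldl$ such that the following statements hold for a suitable choice of $C(s)$.
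\begin{enumerate}[$(1)$]
\item There are distinguished triangles
\[\Delta(s)\tw{-1}\to B_s\xrightarrow{\epsilon_s}\delta,\qquad\delta\tw{-2}\xrightarrow{\eta_s}B_s\to\nabla(s)\tw{-1},\]
where $\epsilon_s$ and $\eta_s$ are bases of $\Hom^0(B_s,\delta)$ and $\Hom^2(\delta,B_s)$. Moreover $\Delta(s)\star B_s\cong B_s\tw{-1}$ and $\nabla(s)\star B_s\cong B_s\tw{1}$.
\item There is a fully faithful graded monoidal functor $\HH_s$ from the category of the $B_s^{\star n}$, $n\ge0$, with morphisms $\Hom^\bullet$, to graded $R$-bimodules. It is the identity on $\End^\bullet(\delta)=R$, it sends $B_s$ to $A_s$, and it sends $\epsilon_s$ to the multiplication map.
\item If $x\in\sW$ and $x<xs$, then $\Delta(x)\star\Delta(s)\approx\Delta(xs)$ and $\nabla(x)\star\nabla(s)\approx\nabla(xs)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1) and (2) when $s$ is simple in $\extw$. By (H5) we may take $\sL$ trivial. Let $B_s$ be the constant sheaf on $\bP_s/\bI=\p^1$. Then (1) follows from the two open-closed triangles and the cohomology of $\mathbb{A}^1$. Let $\HH_s$ be equivariant cohomology. By the projective bundle formula it is monoidal on these objects, $\HH_s(B_s)=A_s$, and $B_s\star B_s\cong B_s\oplus B_s\tw{-2}$. So full faithfulness need only be checked on $\delta$ and $B_s$. The four spaces of morphisms are $R$, $R\epsilon_s$, $R\eta_s$ and $A_s$, for sheaves and for bimodules alike.

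In general, let $F$ be the wall of $\mathfrak{a}_H$ fixed by $s$. Choose $u$ in the affine Weyl group of $G$ such that the alcove $u\mathfrak{a}$ lies in $\mathfrak{a}_H$ and has $F$ as a wall. Then $\sigma=u^{-1}su$ is simple in $\extw$, and $u^{-1}\sL$ is trivial along its coroot. The first paragraph provides an object $B_\sigma$ for $u^{-1}\sL$.

A minimal gallery from $\mathfrak{a}$ to $u\mathfrak{a}$ crosses no hyperplane of $H$. By (H3), the sheaf $\xi=\nabla(u)\in{}_\sL D_{u^{-1}\sL}$ is therefore a convolution of clean sheaves, up to $\approx$. By (H3) and (H4), convolution on either side with a clean $\nabla(\tau)$ multiplies the index of any standard or costandard sheaf by $\tau$, whether the length goes up or down. Hence $\xi$ is invertible, and convolution with $\xi^{\pm1}$ multiplies these indices by $u^{\pm1}$. Put
\[B_s=\xi\star B_\sigma\star\xi^{-1}.\]
Conjugation by $\xi$ is a monoidal equivalence, and it acts on $R$ by $u$ according to (H2). So it transports (1) and (2) from $\sigma$ to $s$.

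If $x<xs$, the hyperplane $xF$ does not separate $\mathfrak{a}_H$ from $x\mathfrak{a}_H$. So it does not separate $\mathfrak{a}$ from $xu\mathfrak{a}$, which means that $l(xu\sigma)>l(xu)$. Thus
\[\nabla(x)\star\nabla(s)\approx\nabla(xu)\star\nabla(\sigma)\star\xi^{-1}\approx\nabla(xu\sigma)\star\xi^{-1}\approx\nabla(xs).\]
The same computation applies to standard sheaves.
\end{proof}

\begin{defn}\label{dagger}
Let $C(s)^\dagger$ be the choice of $C(s)$ in Proposition \ref{rankone}. For $w\in\sW$ choose a reduced expression $s_1\cdots s_n$. By part (3), the convolution of the $*$-extensions of the $C(s_i)^\dagger$ is the $*$-extension of some $C(w)^\dagger\approx C(w)$. We write $\Delta(w)^\dagger_\sL$, $\IC(w)^\dagger_\sL$, $\nabla(w)^\dagger_\sL$ for its three extensions, and we put $E_w=\nabla(w)^\dagger_\sL\tw{-l_\sL(w)}$.
\end{defn}

For $H$ these are the usual sheaves $\Delta(w)_H$, $\IC(w)_H$, $\nabla(w)_H$, and $E_w$ is the $*$-extension of the constant sheaf $\Lambda$. Theorem \ref{mainthm} will show that the reduced expression does not matter.

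\subsection{Bott--Samelson sheaves}
For a word $\uw=(s_1,\dots,s_n)$ in the simple reflections of $\sW$, put
\[B_\uw=B_{s_1}\star\cdots\star B_{s_n},\qquad A_\uw=A_{s_1}\otimes_R\cdots\otimes_RA_{s_n},\qquad\epsilon_\uw=\epsilon_{s_1}\star\cdots\star\epsilon_{s_n}.\]
The empty word gives $\delta$, $R$ and $\id_\delta$. Since $\End^\bullet(B_s)=A_s$, the commutative ring $A_\uw$ acts on $B_\uw$. It is free of rank $2^n$ as a left $R$-module.

\begin{cor}\label{generation}
The triangulated category $\ldlo$ is generated by the $V\otimes B_\uw$, and also by the $V\otimes\nabla(w)$ with $w\in\sW$, where $V$ runs over $\Fr$-modules. In particular it is closed under convolution, and the $!$-restrictions of its objects vanish outside $\sW$.
\end{cor}

\begin{proof}
Let $x<xs$. By Proposition \ref{rankone}, $\Delta(x)\star B_s$ is an extension of twists of $\Delta(x)$ and $\Delta(xs)\tw{-1}$, and $\Delta(xs)\star B_s\approx\Delta(x)\star B_s\tw{-1}$. So the category generated by the $V\otimes\Delta(w)$, $w\in\sW$, contains every $V\otimes B_\uw$. Conversely, the category generated by the $V\otimes B_\uw$ is closed under convolution and contains each $\Delta(s)$, hence each $\Delta(w)$. The same argument applies to costandard sheaves.
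\end{proof}

Choose a nonzero $\alpha_s\in R$ of degree two with $s\alpha_s=-\alpha_s$, and put $\partial_s(b)=(b-sb)/\alpha_s$. Consider the element $c_s=\frac12(\alpha_s\otimes1\otimes1+1\otimes1\otimes\alpha_s)$ of $A_{ss}$ and the bimodule maps
\[\gamma_s(a\otimes b)=a\otimes1\otimes b,\qquad\coev_s(a)=ac_s,\qquad\ev_s(a\otimes b\otimes c)=a\,\partial_s(b)\,c,\]
of degrees $0$, $2$ and $-2$. Through $\HH_s$ they define morphisms $B_s\to B_{ss}$, $\delta\to B_{ss}$ and $B_{ss}\to\delta$, for which we keep the same names. Evaluating on $1\otimes1$ gives
\begin{equation}\label{onecolour}
\epsilon_{ss}\circ\gamma_s=\epsilon_s,\qquad\coev_s\circ\epsilon_s=c_s\circ\gamma_s.
\end{equation}
Using $R=R^s\oplus R^s\alpha_s$ one checks that $\ev_s$ and $\coev_s$ satisfy the zigzag identities, so $B_s$ is its own dual up to a shift.

Let $\uw^*$ be the reversed word. Nesting gives $\ev_\uw\colon B_{\uw\,\uw^*}\to\delta$ and $\coev_\uw\colon\delta\to B_{\uw^*\uw}$. Put
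\[N_\uw=\Hom^\bullet(B_\uw,\delta).\]
We obtain a left $R$-linear bijection $\phi\mapsto\hat\phi$ from $\Hom^\bullet(B_\uv,B_\uw)$ to $N_{\uv\,\uw^*}$, where
\begin{equation}\label{mate}
\hat\phi=\ev_\uw\circ(\phi\star\id),\qquad\phi=(\hat\phi\star\id)\circ(\id\star\coev_\uw).
\end{equation}
The same formulas hold for bimodule maps $A_\uv\to A_\uw$.

\subsection{Morphisms to costandard sheaves}
A \emph{path} of type $\uw$ is a sequence $p=(x_0,\dots,x_n)$ in $\sW$ with $x_0=e$ and $x_i\in\{x_{i-1},x_{i-1}s_i\}$. It is \emph{closed} if $x_n=e$. Let $d(p)$ be the number of $i$ such that $x_{i-1}s_i<x_{i-1}$. Define a homomorphism of left $R$-algebras
\[\chi_p\colon A_\uw\to R,\qquad r_0\otimes\cdots\otimes r_n\mapsto x_0(r_0)\cdots x_n(r_n).\]

\begin{prop}\label{filtration}
For $y\in\sW$, the graded $A_\uw$-module $\Hom^\bullet(B_\uw,E_y)$ has a filtration whose subquotients are indexed by the paths $p$ of type $\uw$ ending at $y$. The subquotient for $p$ is a copy of $R$ generated in degree $-2d(p)$, on which $A_\uw$ acts by $\chi_p$. For $y=e$ the first step is $R\epsilon_\uw$, and it corresponds to the constant path.
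\end{prop}

\begin{proof}
The claim is clear for the empty word. Assume it for $\uw$, and write $\{y,ys\}=\{x,xs\}$ with $x<xs$. By Proposition \ref{rankone} we have $E_{xs}\star B_s\approx E_x\star B_s$, and over $\overline{\mathbb{F}}_q$ there is a triangle
\[E_x\to E_y\star B_s[2]\to E_{xs}[2].\]
Apply $\Hom^\bullet(B_\uw,-)$ and use the self-duality of $B_s$ in the middle. The outer terms lie in even degrees, so we get an exact sequence of $A_\uw$-modules
\[0\to\Hom^\bullet(B_\uw,E_x)\to\Hom^\bullet(B_{\uw s},E_y)\to\Hom^\bullet(B_\uw,E_{xs})[2]\to0.\]
By (H2) for $E_y$, an element $r$ of the last factor $R$ of $A_{\uw s}$ acts on the middle term as $y(r)$ acts from the left. So every $A_\uw$-submodule is an $A_{\uw s}$-submodule, and the two filtrations combine to the required one.

For $y=e$ the injection is $f\mapsto f\star\epsilon$, where $\epsilon=\ev_s\circ(\eta_s\star\id)$. As the mate of $\eta_s$, this element of $\Hom^0(B_s,\delta)$ is nonzero. Hence it is a nonzero multiple of $\epsilon_s$.
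\end{proof}

A closed path that is not constant must descend somewhere, so it has $d(p)>0$. This gives the fact on which the next section depends.

\begin{cor}\label{basis}
The $R$-module $N_\uw$ is free. It has a basis consisting of $\epsilon_\uw$ and of homogeneous elements of negative even degree. Its graded dimension depends only on $R$, $\sW$ and $\uw$.\qed
\end{cor}

\section{Affine monodromic Soergel functor}\label{sectsoergel}

Let $\BS_\sL$ be the graded monoidal category with objects $B_\uw$ and morphisms $\Hom^\bullet$, and let $\BS_H$ be its counterpart for $H$. By Corollary \ref{basis} and \eqref{mate} all morphisms have even degree, so no signs occur. In this section we embed $\BS_\sL$ in the category of graded $R$-bimodules.

\subsection{The canonical vector}
Let $N_\uw^\vee=\Hom_R(N_\uw,R)$, with its natural grading. This is the equivariant stalk of $B_\uw$ at $e$. A morphism $\phi\colon B_\uv\to B_\uw$ induces a map $\phi_*\colon N_\uv^\vee\to N_\uw^\vee$ of the same degree.

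\begin{lem}\label{degree}
There is a unique element $\one_\uw\in N_\uw^\vee$ of degree zero with $\one_\uw(\epsilon_\uw)=1$. Let $\phi\colon B_\uv\to B_\uw$ be homogeneous.
\begin{enumerate}[$(1)$]
\item If $\deg\phi<0$, then $\phi_*\one_\uv=0$.
\item If $\deg\phi=0$ and $\epsilon_\uw\circ\phi=\epsilon_\uv$, then $\phi_*\one_\uv=\one_\uw$.
\end{enumerate}
\end{lem}

\begin{proof}
In the basis dual to that of Corollary \ref{basis}, the vector dual to $\epsilon_\uw$ has degree zero and all others have positive degree. This gives the first assertion and (1). Part (2) follows from uniqueness.
\end{proof}

Define $\pi\colon A_\uw\to N_\uw^\vee$ by $\pi(a)=a_*\one_\uw$. For the empty word, $\pi$ is the identity of $R$.

\subsection{Soergel functor}
When words $\ux$ and $\uy$ are fixed, we abbreviate $\id_{B_\ux}\star\phi\star\id_{B_\uy}$ to $\phi'$. For a bimodule map $m$ we likewise abbreviate $\id_{A_\ux}\otimes m\otimes\id_{A_\uy}$ to $m'$.

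\begin{defn}
A bimodule map $m\colon A_\uv\to A_\uw$ \emph{lifts} a morphism $\phi\colon B_\uv\to B_\uw$ if the square
\[\begin{tikzcd}
A_{\ux\,\uv\,\uy}\arrow[r,"{m'}"]\arrow[d,"\pi"']&A_{\ux\,\uw\,\uy}\arrow[d,"\pi"]\\
N^\vee_{\ux\,\uv\,\uy}\arrow[r,"{\phi'_*}"]&N^\vee_{\ux\,\uw\,\uy}
\end{tikzcd}\]
commutes for all words $\ux$ and $\uy$.
\end{defn}

All four arrows commute with the actions of $A_\ux$ and $A_\uy$. So it suffices to test the square on the elements $1\otimes b\otimes1$ with $b\in A_\uv$.

\begin{thm}\label{functor}
Every morphism $\phi$ of $\BS_\sL$ has a unique lift $\M(\phi)$. This defines a graded monoidal functor $\M$ from $\BS_\sL$ to graded $R$-bimodules, with $\M(B_\uw)=A_\uw$. It sends $a\in A_\uw$ to multiplication by $a$, and it preserves $\epsilon_s$, $\ev_s$ and $\coev_s$. For $f\in N_\uv$ and $b\in A_\uv$,
\begin{equation}\label{formula}
\M(f)(b)=\one_\uv(f\circ b).
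\end{equation}
\end{thm}

\begin{proof}
By definition, lifting is compatible with linear combinations, with composition, and with convolution by identity morphisms. Hence it is compatible with convolution of morphisms. Clearly multiplication by $a\in A_\uw$ lifts the endomorphism $a$ of $B_\uw$.

\emph{Morphisms to the unit.} Let $f\in N_\uv$ and put $m(b)=\one_\uv(f\circ b)$. This is a bimodule map, because $f$ commutes with both actions of $R$ and these agree on $\delta$. By Corollary \ref{basis},
\[f\circ b=m(b)\,\epsilon_\uv+\sum_jr_jf_j\qquad\text{with }r_j\in R\text{ and }\deg f_j<0.\]
By Lemma \ref{degree}, each $f_j'$ kills $\one_{\ux\,\uv\,\uy}$, and $\epsilon_\uv'$ sends it to $\one_{\ux\,\uy}$. Therefore
\[f'_*\,\pi(1\otimes b\otimes1)=(f\circ b)'_*\,\one_{\ux\,\uv\,\uy}=m(b)'_*\,\one_{\ux\,\uy}=\pi\bigl(m'(1\otimes b\otimes1)\bigr).\]
So $m$ lifts $f$.

Suppose that $\uv$ involves only the letter $s$. Then $g\mapsto\HH_s(g)(1)$ is an $R$-linear form of degree zero on $N_\uv$ with value $1$ on $\epsilon_\uv$, so it equals $\one_\uv$. It follows that $m=\HH_s(f)$. In particular $\epsilon_s$ is lifted by multiplication, and $\ev_s$ is lifted by the bimodule map $\ev_s$.

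\emph{Coevaluations.} By Lemma \ref{degree}(2) and \eqref{onecolour},
\[(\coev_s)'_*\,\one_{\ux\,\uy}=(\coev_s\circ\epsilon_s)'_*\,\one_{\ux s\uy}=(c_s\circ\gamma_s)'_*\,\one_{\ux s\uy}=(c_s)'_*\,\one_{\ux ss\uy}.\]
The right side is $\pi(1\otimes c_s\otimes1)$. Since $1$ generates $A_{\ux\,\uy}$ under $A_\ux$ and $A_\uy$, the bimodule map $\coev_s$ lifts $\coev_s$.

\emph{General morphisms.} The second formula in \eqref{mate} builds any $\phi$ from a morphism to the unit and from coevaluations. So $\phi$ has a lift, of the same degree if $\phi$ is homogeneous. If $m$ is any lift of $\phi$, then $\hat m$ lifts $\hat\phi$, because $\ev_\uw$ lifts $\ev_\uw$. Take $\ux$ and $\uy$ empty in the square for $\hat\phi$. The right vertical arrow is then the identity of $R$, so $\hat m$ is determined by $\phi$. By \eqref{mate} for bimodules, so is $m$. Uniqueness and the first paragraph show that $\M$ is a monoidal functor.
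\end{proof}

\subsection{Faithfulness}

\begin{prop}\label{faithful}
The functor $\M$ is faithful.
\end{prop}

\begin{proof}
We work over $\overline{\mathbb{F}}_q$. By \eqref{mate} it suffices to consider a homogeneous $f\in N_\uw$ with $\M(f)=0$. Since $\M$ is the identity on $\End^\bullet(\delta)$, we have $f\circ g=0$ for every $g\in\Hom^\bullet(\delta,B_\uw)$.

Let $i$ be the inclusion of the closed stratum $e$, and let $j$ be that of its complement. The module $\Hom^\bullet(\delta,B_\uw)\cong N_{\uw^*}$ is free. A homogeneous basis gives a map from a sum of shifts of $\delta$ to $i_*i^!B_\uw$. This map is bijective on $\Hom^\bullet(\delta,-)$, so it is an isomorphism by (H1). Hence $f$ vanishes on $i_*i^!B_\uw$ and factors through $j_*j^*B_\uw$.

By Corollary \ref{generation}, $j_*j^*B_\uw$ is a successive extension of shifts of the $E_x$ with $e\ne x\in\sW$. For such an $x$, Lemma \ref{forms} provides a character $\mu$ with $x\mu\ne\mu$. The element $z_\mu$ acts by $\mu-x\mu$ on $E_x$ and by zero on $\delta$. So $\Hom^\bullet(E_x,\delta)$ is a torsion $R$-module, and therefore so is $\Hom^\bullet(j_*j^*B_\uw,\delta)$. Thus $f$ is a torsion element of the free module $N_\uw$, and $f=0$.
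\end{proof}

\begin{cor}\label{scalar}
Frobenius acts on $\Hom^i(B_\uv,B_\uw)$ by the scalar $q^{i/2}$.
\end{cor}

\begin{proof}
Let $\Phi$ act on morphisms of degree $i$ by $q^{-i/2}\Fr$. It respects composition and convolution, and it fixes $R$ and each $\epsilon_s$. Hence it fixes $A_\uw$, and $\one_\uw\circ\Phi=\one_\uw$. By \eqref{formula}, $\M(\Phi f)=\M(f)$ for $f\in N_\uw$, so $\Phi f=f$. In particular $\Phi$ fixes $\ev_\uw$. So it commutes with the injection $\phi\mapsto\hat\phi$, and it fixes every morphism.
\end{proof}

\section{Soergel bimodule}\label{sectimage}

In this section we determine which bimodule maps come from sheaves. Let $Q$ be the fraction field of $R$. Let $M_\uw$ be the module of left $R$-linear maps $A_\uw\to R$ that are $Q$-linear combinations of the $\chi_p$ for closed paths $p$. Its definition involves only $\uw$ and the action of $\sW$ on $R$.

\begin{thm}\label{image}
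We have $\M(N_\uw)=M_\uw$. Consequently a bimodule map $m\colon A_\uv\to A_\uw$ lies in the image of $\M$ if and only if $\hat m\in M_{\uv\,\uw^*}$.
\end{thm}

\begin{proof}
The second assertion follows from the first and \eqref{mate}.

At the first place where two paths differ, their entries differ by a reflection, which acts nontrivially on $R$. So the $2^n$ characters $\chi_p$ are distinct, and they form a $Q$-basis of $\Hom_R(A_\uw,Q)$. The map $\M\colon N_\uw\to\Hom_R(A_\uw,Q)$ is injective and $A_\uw$-linear. By Proposition \ref{filtration}, the $Q$-span of its image is the span of the $\chi_p$ with $p$ closed. Therefore
\begin{equation}\label{torsion}
\M(N_\uw)\subset M_\uw,\quad\text{and the quotient is a torsion $R$-module.}
\end{equation}
By Corollary \ref{basis}, $N_\uw$ has the same finite dimension in each degree for $(G,\sL)$ as for $H$. So it suffices to prove equality for $H$. We now assume that $\sL$ is trivial.

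Then $B_\uw$ is the direct image of the constant sheaf on a Bott--Samelson variety, which is a tower of $\p^1$-bundles. By the projective bundle formula, its equivariant cohomology $\HH(B_\uw)$ is the free $A_\uw$-module on the class $1$. The form $f\mapsto\HH(f)(1)$ on $N_\uw$ has degree zero and value $1$ on $\epsilon_\uw$, so it is $\one_\uw$. By \eqref{formula}, $\M(f)=\HH(f)$ for $f\in N_\uw$.

Let $X$ be the support of $B_\uw$ in the affine flag variety. Let $\omega_X$ be its dualizing complex, and let $Y$ be the cone of the adjunction map $\delta\to\omega_X$. Since $X$ is proper and $\HH(B_\uw)$ is free over $R$, we have $\Hom^\bullet(B_\uw,\omega_X)=\Hom_R(\HH(B_\uw),R)$. So there is an exact sequence
\[N_\uw\xrightarrow{\ \M\ }\Hom_R(A_\uw,R)\to\Hom^\bullet(B_\uw,Y).\]
The strata are smooth, so $Y$ is a successive extension of sheaves $E_x\tw{2l(x)}$. By Proposition \ref{filtration}, each $\Hom^\bullet(B_\uw,E_x)$ is free and lies in even degrees. Hence $\Hom^\bullet(B_\uw,Y)$ is free, and the cokernel of $\M$ has no torsion. Together with \eqref{torsion} this proves the theorem.
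\end{proof}

\begin{cor}\label{bsequiv}
There is a unique isomorphism of graded monoidal categories $\psi\colon\BS_H\rasim\BS_\sL$ that is the identity on words and commutes with $\M$. It preserves each $\epsilon_s$, and it is $S$-linear.
\end{cor}

\begin{proof}
The two functors $\M$ are faithful and monoidal, and they have the same image. This gives $\psi$, which preserves $\epsilon_s$ and the action of $A_\uw$ by Theorem \ref{functor}. It remains to see that $z_\mu$ acts on $B_\uw$ through the same element of $A_\uw$ on both sides. By the additivity in (H2) we may take $\uw=(s)$. An element of $\End^\bullet(B_s)=A_s$ is determined by its restrictions to the strata $e$ and $s$, which are given by $a\otimes b\mapsto ab$ and $a\otimes b\mapsto a\,s(b)$. For $z_\mu$ these restrictions are $0$ and $\mu-s\mu$ on both sides.
\end{proof}

\section{Equivalence for the neutral block}\label{sectmain}

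We now extend $\psi$ to the mixed derived categories. The following statement holds in the plain case and in the extended case, with $S$ as in Section \ref{central}.

\begin{thm}\label{mainthm}
There is a canonical monoidal equivalence of triangulated categories $\Psi\colon D_H^\circ\rasim\ldlo$ with the following properties.
\begin{enumerate}[$(1)$]
\item It is $t$-exact for the perverse $t$-structures, and for $w\in\sW$,
\[\Psi(\Delta(w)_H)\cong\Delta(w)^\dagger_\sL,\qquad\Psi(\IC(w)_H)\cong\IC(w)^\dagger_\sL,\qquad\Psi(\nabla(w)_H)\cong\nabla(w)^\dagger_\sL.\]
\item There are isomorphisms $\Hom^\bullet(\sF,\sG)\cong\Hom^\bullet(\Psi\sF,\Psi\sG)$ of graded $S$-modules that commute with $\Fr$ and are functorial in $\sF,\sG\in D_H^\circ$.
\end{enumerate}
\end{thm}

We use the enhancements of (H6). Let $\sV\subset D^b_m(\pt)$ be the full subcategory of complexes on all of whose cohomology groups the eigenvalues of $\Fr$ have weight zero. It is stable and closed under tensor product. Let $\sB_\sL$ be the ordinary monoidal category with objects $B_\uw\tw{n}$, $n\in\Z$, and morphisms
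\[\Hom^0(B_\uv\tw{m},B_\uw\tw{n})=\Hom^{n-m}(B_\uv,B_\uw).\]
It is built from $\BS_\sL$ alone, so $\psi$ induces a monoidal isomorphism $\sB_H\cong\sB_\sL$.

\begin{prop}\label{envelope}
As an algebra over $\sV$, the category $\ldlo$ is the stable envelope of the tensor product of dg categories $\sV\otimes_\Lambda\sB_\sL$.
\end{prop}

\begin{proof}
Let $P,P'\in\sB_\sL$. By Corollary \ref{scalar}, $\Fr$ acts on $\Hom^i(P,P')$ by $q^{i/2}$. So \eqref{frob} gives
\[\tau^{\le0}\Rhom(P,P')=\Hom^0(P,P').\]
Thus the mapping spaces between these objects of $\ldlo$ are discrete. Since $\tau^{\le0}$ is lax monoidal, we obtain a monoidal linear functor $\sB_\sL\to\ldlo$. It extends to a functor of $\sV$-algebras
\[\sV\otimes_\Lambda\sB_\sL\to\ldlo,\qquad(V,P)\mapsto V\otimes P.\]
On morphism complexes this is the map
\[\Rhom(V,V')\otimes\Hom^0(P,P')\to\Rhom(V\otimes P,V'\otimes P').\]
It is obtained by taking the fiber of $\Fr-1$ on
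\[V^*\otimes V'\otimes\Hom^0(P,P')\to V^*\otimes V'\otimes\RHom(P,P').\]
The cone of the last map has no eigenvalue of weight zero, so $\Fr-1$ is invertible on it. Hence the functor is a quasi-isomorphism on morphism complexes.

Every $\Fr$-module is a sum of modules $V(n/2)=V\tw{n}[-n]$ with $V$ of weight zero. So the image generates $\ldlo$ by Corollary \ref{generation}, and (H7) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Proposition \ref{envelope} to $H$ and to $(G,\sL)$. The isomorphism $\sB_H\cong\sB_\sL$ extends to an exact monoidal $\sV$-linear equivalence $\Psi$. It commutes with $\tw{n}=\delta\tw{n}\star(-)$, and so with tensoring by any $\Fr$-module.

(1) The functor $\Psi$ preserves $B_s$ and $\epsilon_s$. It preserves $\eta_s$ up to a nonzero scalar, since $\eta_s$ spans its space of morphisms. By the triangles of Proposition \ref{rankone}, it preserves $\Delta(s)$ and $\nabla(s)$. Convolving along a reduced expression gives $\Psi(\nabla(w)_H)\cong\nabla(w)^\dagger_\sL$ and $\Psi(\Delta(w)_H)\approx\Delta(w)^\dagger_\sL$. The natural map $\Delta(w)_H\to\nabla(w)_H$ goes to a nonzero morphism over $\fq$. By adjunction this is a nonzero map between local systems of rank one on the stratum $w$, hence an isomorphism there. So $\Psi(\Delta(w)_H)\cong\Delta(w)^\dagger_\sL$.

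The two halves of the perverse $t$-structure on $D_H^\circ$ are generated under extensions by the $V\otimes\Delta(w)_H[n]$ and by the $V\otimes\nabla(w)_H[-n]$, for $\Fr$-modules $V$ and $n\ge0$. So $\Psi$ is $t$-exact as a functor to $\ldl$. It therefore preserves images of morphisms of perverse sheaves, and $\Psi(\IC(w)_H)\cong\IC(w)^\dagger_\sL$.

(2) Let $\RHom(\sF,\sG)_0$ be the summand of $\RHom(\sF,\sG)$ on which the eigenvalues of $\Fr$ have weight zero. It is bounded, since this holds for the generators $V\otimes P$. So it lies in $\sV$, where it represents the functor $V\mapsto\hom(V\otimes\sF,\sG)$. By the Yoneda lemma, the $\sV$-linear equivalence $\Psi$ preserves it, functorially in $\sF$ and $\sG$. The summand of weight $n$ is $\RHom(\sF,\sG\tw{n})_0\tw{-n}$. Taking cohomology and summing over $n$ gives the required $\Fr$-equivariant isomorphisms.

To see that they are $S$-linear, let $c\in S$ have degree two. On both categories it acts by a $\sV$-linear natural transformation $\id\to\tw{2}$. By functoriality it suffices to show that the transformations $\Psi c$ and $c\Psi$ from $\Psi$ to $\Psi\tw{2}$ agree. By Proposition \ref{envelope} and (H7), they are determined by their restrictions to $\sB_H$. These restrictions take values in $\sB_\sL$, where mapping spaces are discrete, so they are determined by their components. The components agree by Corollary \ref{bsequiv}.

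Finally, $\M$ and $\Psi$ depend on the choices in Proposition \ref{rankone} only through the pairs $(B_s,\epsilon_s)$. By (1) we have $B_s\tw{1}\approx\IC(s)$. The morphism $\epsilon_s$ is an $\Fr$-invariant basis of $\Hom^0(B_s,\delta)$, which fixes the twist and excludes automorphisms. So the pair is unique up to unique isomorphism, and $\Psi$ is canonical.
\end{proof}

\begin{rem}
In the plain case the identification of Lemma \ref{forms} serves only to match the elements $z_\mu$. One may use the identity of $R$ in its place. The resulting equivalence satisfies (1), satisfies (2) over $R\otimes R$, and is independent of the central extensions. This is the equivalence of Theorem \ref{introthm}.
\end{rem}

\begin{rem}
We check that Definition \ref{dagger} agrees with the normalization in \cite[Section 6.3]{Li}. That normalization uses the intermediate extension $\Theta$ from the open stratum $e$ of $\bI_u^-\bsl\bG/\bI_u$, where $\bI^-$ is the opposite Iwahori subgroup. By adjunction, it asks that $\Hom^0(\Theta,E_w)$, computed equivariantly on $\bG/\bI_u$, be the trivial $\Fr$-module $\Lambda$.

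Take $u$, $\sigma$ and $\xi$ as in the proof of Proposition \ref{rankone}. Convolution with a clean sheaf is a $t$-exact equivalence, so $\Theta\star\xi$ is an intermediate extension from the stratum $u$. This stratum is open in its $\bP_\sigma$-saturation, since $l(u\sigma)>l(u)$. Hence $\Theta\star\xi$ is equivariant for $\bP_\sigma$ and the character sheaf of (H5). Convolving it with $E_\sigma$ therefore tensors it with $H^\bullet(\mathbb{A}^1)=\Lambda$, and so $\Theta\star E_s\cong\Theta$. Costandard sheaves are invertible, by (H3) and \cite[Lemma 3.5]{LY}. It follows that $\Hom^0(\Theta,E_w)\cong\Hom^0(\Theta,\delta)=\Lambda$, as required. The sheaf $\Theta$ enters only in this comparison of conventions.
\end{rem}

\end{document}
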